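\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{A short proof of the degree bound for toric envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

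\begin{abstract}
The degree of an algebraic subgroup of $\GL_n(C)$ cannot be bounded in terms of $n$, but it can after the subgroup is multiplied by a suitable torus.
Amzallag, Minchenko, and Pogudin proved that, in characteristic zero, such a \emph{toric envelope} can be chosen of degree at most $(4n)^{3n^2}$.
Their bound controls the first step of Hrushovski's algorithm for differential Galois groups.

We give a short proof of this theorem, with the smaller bound $(8n)^{2n^2}$.
The envelope is constructed in one step, with no Levi decomposition and no case analysis.
By sharpening one lemma, we then show that the best possible bound is $2^{\Theta(n^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Degrees of linear algebraic groups}
Let $C$ be an algebraically closed field of characteristic zero.
An algorithm that looks for the equations of an unknown algebraic group $G \subset \GL_n(C)$ needs a bound for their degrees.
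The degree of $G$ as a variety is such a bound, but the groups of roots of unity in $\GL_1(C)$ show that it is not controlled by $n$.
One way around this is to look first for a slightly larger group whose degree is controlled by $n$.

\subsection{Hrushovski's algorithm and earlier bounds}
This is how Hrushovski's algorithm~\cite{Hrushovski} for the Galois group of a linear differential equation begins.
Hrushovski proved that a suitable larger group is always defined by equations of degree bounded in terms of $n$.
Feng~\cite{Feng} obtained an explicit, quintuply exponential bound (see also Sun~\cite{Sun}).
The same ideas have been applied to Zariski closures of finitely generated matrix groups~\cite{NPSSW}.

Amzallag, Minchenko, and Pogudin~\cite{AMP} took for the larger group a \emph{toric envelope} of $G$, that is, an algebraic group of the form $T \cdot G$ with $T$ a torus.
Their main theorem~\cite[Theorem~3.1]{AMP} provides a toric envelope of degree at most $(4n)^{3n^2}$.
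They also observed that no bound below $n!$ is possible.

\subsection{Summary of the main results}
The purpose of this paper is to give a simpler proof of that theorem.
The proof applies to every $G$ and every $n$, and gives the bound
\[
  (8n)^{2n^2} = (4n)^{3n^2} / n^{n^2}
\]
(Theorem~\ref{thm:main}).
As a complement, we show that the optimal bound is $2^{\Theta(n^2)}$ (Theorem~\ref{thm:order}).

\subsection{Outline of the approach}
The proof in~\cite{AMP} starts from a Levi decomposition of $G$.
It enlarges the reductive part twice, first to control the number of components and then to control the identity component.
It then bounds the degree of the unipotent radical and the degree of the product.
We work with the whole group and use two observations.

\step{One finite subgroup controls both the components and the torus.}
We apply Jordan's theorem to a finite subgroup that meets every component of $G$ \emph{and contains enough torsion points of a maximal torus}.
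The linear span $A$ of the resulting abelian subgroup then contains that torus (Lemma~\ref{lem:jordan}).
The envelope is
\[
  H = T \cdot G, \quad\text{where}\quad T = \bigl(A \cap N(G^\circ)\bigr)^\circ
\]
and $N(G^\circ)$ is the normalizer of $G^\circ$ in $\GL_n(C)$.

\step{A connected group has large degree only if its maximal torus does.}
The big Bruhat cell is parametrized over the maximal torus by polynomials of degree less than $2n$ (Lemma~\ref{lem:connected}).
So no second enlargement is needed.

\smallskip
The first observation removes the need to study the action of a finite group on a torus, and with it the bounds for abelian subgroups of $\GL_n(\mathbb{Z})$ and $\mathrm{SL}_n(\mathbb{F}_3)$.
The second replaces the double centralizer construction, Whitehead's lemma, and the three separate estimates for reductive groups, unipotent groups, and their products.

Several ideas are taken from earlier work.
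Combining Jordan's theorem with a finite subgroup that meets all components, and cutting a torus of degree one by normalizers, come from~\cite[Section~5.3]{AMP}.
There, as in Hrushovski's approach (see also~\cite{NPSSW}), that torus is described as an intersection of maximal tori.
Estimating a degree through the graph of the exponential map comes from~\cite[Section~5.2]{AMP}, and equations of degree $n$ for a normalizer appear in~\cite[Lemma~B.4]{Feng}.
Approximating a torus by its torsion subgroups is a standard device.

\subsection{Structure of the paper}
We give the definitions in Section~\ref{sec:prelim}, state the results in Section~\ref{sec:main}, and record their consequence for Hrushovski's algorithm in Section~\ref{sec:proto}.
The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:ingredients} and~\ref{sec:proof_main}.
Theorem~\ref{thm:order} is proved in Section~\ref{sec:proof_order}.

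\section{Preliminaries}\label{sec:prelim}

The field $C$ is always algebraically closed and of characteristic zero.
A \emph{variety} is a locally closed subset of an affine space over $C$, possibly reducible.
We regard $\GL_n(C)$ as an open subset of the space $\Mat_n(C)$ of $n \times n$ matrices, and write $G^\circ$ for the identity component of an algebraic group $G$.

\begin{definition}[\cite{AMP}]
Let $G, H \subset \GL_n(C)$ be algebraic groups.
We call $H$ a \emph{toric envelope} of $G$ if $H = \{tg \mid t \in T,\ g \in G\}$ for some torus $T \subset \GL_n(C)$.
\end{definition}

\begin{definition}[\cite{Heintz}]
The \emph{degree} of an irreducible variety of dimension $m$ is the largest finite number of points in which an affine subspace of codimension $m$ meets it.
The degree of any variety is the sum of the degrees of its irreducible components.
\end{definition}

A variety has the same degree as its closure, and as its product with a vector space.
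The components of an algebraic group $G \subset \GL_n(C)$ are images of $G^\circ$ under invertible linear maps, so
\begin{equation}\label{eq:components}
  \deg G = [G : G^\circ] \deg G^\circ.
\end{equation}
We say that $G$ is \emph{bounded by $d$} if it is cut out in $\GL_n(C)$ by polynomials of degree at most $d$.
Every $G$ is bounded by $\deg G$~\cite[Proposition~3]{Heintz}.

\begin{definition}
The \emph{Jordan constant} $J(n)$ is the least integer $j$ for which each finite subgroup of $\GL_n(C)$ has a normal abelian subgroup of index at most $j$.
\end{definition}

The next example shows the role that linear spans will play.

\begin{example}
For $d \geqslant 2$, the torus $G = \{\diag(a, a^d) \mid a \in C^\ast\}$ has degree $d$.
Its linear span is the space of all diagonal matrices, which is already spanned by a finite subgroup of $G$.
The invertible elements of this span form a toric envelope of $G$ of degree one.
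\end{example}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Every algebraic group $G \subset \GL_n(C)$ has a toric envelope $H$ with
\[
  \deg H \leqslant (8n)^{2n^2} \leqslant (4n)^{3n^2}.
\]
In particular, $H$ is bounded by $(8n)^{2n^2}$.
\end{theorem}

\begin{theorem}\label{thm:order}
Let $\delta(n)$ be the least integer such that every algebraic subgroup of $\GL_n(C)$ has a toric envelope of degree at most $\delta(n)$.
Then
\[
  2^{k(k+1)/2} \leqslant \delta(n) \leqslant J(n)\, n^n\, 4^{n^2}, \quad\text{where } k = \lfloor n/4 \rfloor.
\]
Consequently, $\delta(n) = 2^{\Theta(n^2)}$.
\end{theorem}

\begin{remark}
The lower bound concerns the degree of an envelope, not the degrees of its defining equations.
For $n = 2, 3$, much smaller upper bounds are obtained in~\cite[Theorems~3.2 and~3.3]{AMP} from classifications of finite subgroups.
We do not revisit those two results.
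\end{remark}

\section{Application to Hrushovski's algorithm}\label{sec:proto}

The first step of the algorithm computes a \emph{proto-Galois group} of the Galois group $G$.
By~\cite[Definition~1.1]{Feng}, this is an algebraic group $H \supset G$ such that the common kernel $(H^\circ)^t$ of all characters of $H^\circ$ is a normal subgroup of $G^\circ$.
Toric envelopes have this property~\cite[Section~4]{AMP}, because of the following fact from the same paper.
We include a direct proof, as we also use the fact for the lower bound in Theorem~\ref{thm:order}.

\begin{lemma}\label{lem:unipotent}
If $H = T \cdot G$ is a toric envelope of $G$, then every unipotent element $u \in H$ lies in $G^\circ$.
\end{lemma}

\begin{proof}
The torus $T$ acts transitively on $H/G$, so the variety $H/G$ is isomorphic to the torus $T/(T \cap G)$.
Every morphism from the affine line to a torus is constant.
Applying this to $s \mapsto \exp(s \log u)G$, we see that $G$ contains the connected group $\{\exp(s \log u) \mid s \in C\}$.
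\end{proof}

\begin{corollary}
Every algebraic group $G \subset \GL_n(C)$ has a proto-Galois group bounded by $J(n)\, n^n\, 4^{n^2} = 2^{O(n^2)}$.
\end{corollary}

\begin{proof}
Take the envelope $H$ given by Theorem~\ref{thm:order}.
The group $(H^\circ)^t$ is normal in $H^\circ$ and is generated by unipotent elements~\cite[Lemma~2.1]{Singer}.
By Lemma~\ref{lem:unipotent}, it lies in $G^\circ$.
\end{proof}

\section{Proof ingredients}\label{sec:ingredients}

\begin{notation}
For an algebraic group $K \subset \GL_n(C)$, we write $N(K)$ for its normalizer in $\GL_n(C)$ and $\Lie K \subset \Mat_n(C)$ for its Lie algebra.
For a torus $S$ and an integer $m \geqslant 1$, we write $S[m]$ for the finite group $\{s \in S \mid s^m = 1\}$.
\end{notation}

\subsection{Classical facts}
We freely use the basic theory of algebraic groups in characteristic zero~\cite{Borel,Humphreys}.
In particular, maximal tori of a connected group are conjugate, a connected subgroup is determined by its Lie algebra, and a unipotent group $U$ equals $\exp(\Lie U)$, with $\Lie U$ consisting of nilpotent matrices.
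We also need four classical results.
The first three are used in~\cite{AMP} as well.

\begin{enumerate}[label=\textbf{(F\arabic*)}, leftmargin=12mm, itemsep=3pt]
\item\label{f:bezout}
\emph{B\'ezout's inequality} (\cite[Theorem~1 and Lemma~2]{Heintz}, \cite[Proposition~2.3]{HeintzSchnorr}).
If $W$ is cut out in a variety $V$ by $r$ equations of degree at most $d$, where $d \geqslant 1$, then
\[
  \deg W \leqslant d^{\min(r,\, \dim V)} \deg V.
\]
Also, $\deg \overline{\pi(W)} \leqslant \deg W$ for every linear map $\pi$.

\item\label{f:jordan}
\emph{Jordan's theorem with Schur's bound} (\cite[Theorem~36.14]{CurtisReiner}).
\[
  J(n) \leqslant \bigl(\sqrt{8n} + 1\bigr)^{2n^2} \leqslant (16n)^{n^2}.
\]
The reference treats $C = \mathbb{C}$.
This suffices, since the entries of a finite matrix group generate a field that embeds in $\mathbb{C}$.

\item\label{f:finite}
\emph{Finite supplements} (\cite[Lemme~5.11]{BorelSerre}, \cite[Lemma~10.10]{Wehrfritz}).
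Every linear algebraic group over $C$ has a finite subgroup that meets all of its components.

\item\label{f:cell}
\emph{The big cell} (\cite[\S 28.5]{Humphreys}).
If $T$ is a maximal torus of a connected group $K$, then there are connected unipotent subgroups $U^-, U^+ \subset K$ such that $T U^- U^+$ is dense in $K$.
The reference treats reductive groups.
In general, apply it to the quotient of $K$ by its unipotent radical and take the preimages of the two unipotent subgroups.
\end{enumerate}

\subsection{An abelian subgroup whose span contains a maximal torus}

\begin{lemma}\label{lem:jordan}
Let $G \subset \GL_n(C)$ be an algebraic group and $S$ a maximal torus of $G^\circ$.
Then there are a finite subgroup $\Gamma \subset G$ with $G = G^\circ \Gamma$ and a normal abelian subgroup $D \subset \Gamma$ of index at most $J(n)$ such that the linear span of $D$ contains $S$.
\end{lemma}

\begin{proof}
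Since the maximal tori of $G^\circ$ are conjugate under $G^\circ$, the group $G \cap N(S)$ meets every component of $G$.
Applying~\ref{f:finite} to this group gives a finite subgroup $F \subset G$ that normalizes $S$ and satisfies $G = G^\circ F$.

The torsion points are dense in $S$, so they have the same linear span as $S$.
Finitely many of them suffice to span it.
Hence the span of $S[m]$ contains $S$ for some $m$.
Put
\[
  e := J(n)! \quad\text{and}\quad \Gamma := F \cdot S[me].
\]
Since $F$ normalizes $S[me]$, the set $\Gamma$ is a finite group.
Let $D \subset \Gamma$ be a normal abelian subgroup of index at most $J(n)$.
The order of $\Gamma / D$ divides $e$, so $D$ contains the $e$-th power of every element of $\Gamma$.
The $e$-th power map sends $S[me]$ onto $S[m]$, so $S[m] \subset D$.
\end{proof}

\subsection{Degree bound for connected groups}

\begin{lemma}\label{lem:connected}
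Let $K \subset \GL_n(C)$ be a connected algebraic group and $T$ a maximal torus of $K$.
Then $\deg K \leqslant (2n)^{n^2} \deg T$.
\end{lemma}

\begin{proof}
Take $U^-$ and $U^+$ as in~\ref{f:cell}, and let
\[
  W := \{ (t, X, Y, z) \in T \times \Lie U^- \times \Lie U^+ \times \Mat_n(C) \mid z = t \exp(X) \exp(Y) \}.
\]
On nilpotent matrices, $\exp$ is a polynomial of degree at most $n - 1$.
So $W$ is cut out by $n^2$ equations of degree less than $2n$ in a variety of degree $\deg T$.
Its projection to the last factor is $T U^- U^+$, which is dense in $K$.
Now apply~\ref{f:bezout}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

\begin{proposition}\label{prop:envelope}
For every algebraic group $G \subset \GL_n(C)$ there is a torus $T$ such that $H := T \cdot G$ is an algebraic group, $T$ is a maximal torus of $H^\circ$, and
\[
  [H : H^\circ] \deg T \leqslant J(n)\, n^n.
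\]
\end{proposition}

\begin{proof}
Take $S$, $\Gamma$, and $D$ as in Lemma~\ref{lem:jordan}, and let $A$ be the linear span of $D$.
Since $D$ is a finite abelian group, $A$ is an algebra of simultaneously diagonalizable matrices, and $\dim A \leqslant n$.
The set $A \cap \GL_n(C)$ is a group, because the inverse of a matrix is a polynomial in that matrix.
Define
\[
  Q := A \cap N(G^\circ) \quad\text{and}\quad T := Q^\circ.
\]
The algebraic group $Q$ is diagonalizable, contains $S$ and $D$, and is normalized by $\Gamma$.
Hence $T$ is a torus that contains $S$ and is normalized by $\Gamma$.

\step{Claim 1: $H$ is an algebraic group and $H^\circ = T G^\circ$.}
Since $T$ normalizes $G^\circ$, the product $T G^\circ$ is a connected algebraic group.
The finite group $\Gamma$ normalizes it, and $H = T G^\circ \Gamma$.

\step{Claim 2: $T$ is a maximal torus of $H^\circ$.}
Let $T'$ be a torus with $T \subset T' \subset T G^\circ$.
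Then $T' = T \cdot (T' \cap G^\circ)$.
By the maximality of $S$, we have $(T' \cap G^\circ)^\circ = S \subset T$.
So $T$ has finite index in the connected group $T'$, and $T' = T$.

\step{Claim 3: $[H : H^\circ] \deg T \leqslant J(n)\, n^n$.}
Since $H = H^\circ \Gamma$, $T \subset H^\circ$, and $D \subset Q$,
\[
  [H : H^\circ] \leqslant [\Gamma : D \cap T] = [\Gamma : D]\,[D : D \cap T] \leqslant J(n)\, [Q : T].
\]
By~\eqref{eq:components}, it follows that $[H : H^\circ] \deg T \leqslant J(n) \deg Q$.
An invertible matrix $a$ normalizes $G^\circ$ if and only if $a X \adj(a) \in \Lie G$ for all $X \in \Lie G$, where $\adj(a)$ is the adjugate of $a$.
These are equations of degree at most $n$ in $a$.
They cut out $Q$ in $A \cap \GL_n(C)$, which has degree one and dimension at most $n$.
So $\deg Q \leqslant n^n$ by~\ref{f:bezout}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
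Take $H$ and $T$ from Proposition~\ref{prop:envelope}.
By~\eqref{eq:components} and Lemma~\ref{lem:connected},
\begin{equation}\label{eq:final}
  \deg H = [H : H^\circ] \deg H^\circ \leqslant [H : H^\circ] \deg T \cdot (2n)^{n^2} \leqslant J(n)\, n^n\, (2n)^{n^2}.
\end{equation}
By~\ref{f:jordan} and $n \leqslant 2^n$, this is at most $(16n \cdot 2 \cdot 2n)^{n^2} = (8n)^{2n^2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:proof_order}

\subsection{Upper bound}
The factor $(2n)^{n^2}$ in Lemma~\ref{lem:connected} comes from the degree of the exponential map.
We can lower it by exponentiating only finitely many fixed matrices and moving them by conjugation, which requires only quadratic equations.
In the opposite direction, one always has $\deg T \leqslant \deg K$~\cite[Lemma~3.1]{BajpaiDona}.

\begin{lemma}\label{lem:quadratic}
Let $K \subset \GL_n(C)$ be a connected algebraic group and $T$ a maximal torus of $K$.
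Then $\deg K \leqslant 4^{n^2} \deg T$.
\end{lemma}

\begin{proof}
Identify $T$ with a power of $C^\ast$, and choose $X_0 \in \Lie T$ whose coordinates are linearly independent over $\mathbb{Q}$.
A proper algebraic subgroup of $T$ lies in the kernel of a nontrivial character, so its Lie algebra does not contain $X_0$.

The centralizer $Z$ of $T$ in $\GL_n(C)$ is the product of the general linear groups of the weight spaces of $T$.
By the Jordan normal form, the nilpotent matrices commuting with $T$ form finitely many $Z$-conjugacy classes.
Let $E_1, \ldots, E_\ell$ represent them.
Let $W_i$ be the set of all $(t, g, X, z) \in T \times \GL_n(C) \times \Lie K \times \Mat_n(C)$ such that
\[
  X g = g\,(X_0 + E_i) \quad\text{and}\quad z g = g\, t \exp(E_i),
\]
and let $V_i$ be its projection to the last factor.
These are $2n^2$ quadratic equations, so $\deg \overline{V_i} \leqslant 4^{n^2} \deg T$ by~\ref{f:bezout}.
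Since $K$ is irreducible, the next two claims show that some $V_i$ is a dense subset of $K$, which proves the lemma.

\step{Claim 1: $V_i \subset K$.}
Let $(t, g, X, z) \in W_i$ and $K' := g^{-1} K g$.
Then $\Lie K'$ contains $X_0 + E_i$, so it contains the semisimple part $X_0$ and the nilpotent part $E_i$.
Hence $\exp(E_i) \in K'$.
Also $X_0 \in \Lie K' \cap \Lie T = \Lie(K' \cap T)$, so $T \subset K'$.
Therefore $z = g\, t \exp(E_i)\, g^{-1} \in K$.

\step{Claim 2: $V_1 \cup \dots \cup V_\ell$ is dense in $K$.}
The Cartan subgroup $Z \cap K$ is the direct product of $T$ and a unipotent group, and the union of its $K$-conjugates is dense in $K$~\cite[Theorem~12.1]{Borel}.
An element of this union has the form $z = h\, t \exp(E)\, h^{-1}$, where $h \in K$, $t \in T$, and $E \in \Lie K$ is nilpotent and commutes with $T$.
Write $E = c E_i c^{-1}$ with $c \in Z$.
Then $\bigl(t,\ hc,\ h(X_0 + E)h^{-1},\ z\bigr) \in W_i$, so $z \in V_i$.
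\end{proof}

\subsection{Lower bound}
We use the unipotent radical of a parabolic subgroup of an orthogonal group, and count the points of a linear section by a standard Gr\"obner basis argument.

\begin{lemma}\label{lem:lower}
Let $n \geqslant 4$, $k = \lfloor n/4 \rfloor$, and $r = k(k+1)/2$.
There is an algebraic group $G \subset \GL_n(C)$ all of whose toric envelopes have degree at least $2^r$.
\end{lemma}

\begin{proof}
For a $k \times (n - 2k)$ matrix $X$ and a $k \times k$ matrix $Y$, put
\[
  M(X, Y) := \begin{pmatrix} I_k & X & Y \\ 0 & I_{n-2k} & X^{\top} \\ 0 & 0 & I_k \end{pmatrix}.
\]
We have $M(X, Y) M(X', Y') = M(X + X',\, Y + Y' + X (X')^{\top})$.
It follows that
\[
  G := \{ M(X, Y) \mid Y + Y^{\top} = X X^{\top} \}
\]
is an algebraic group, in which $M(X, Y)^{-1} = M(-X, Y^{\top})$.

For a symmetric $k \times k$ matrix $y$, let $X(y)$ have the entry $y_{ia}$ in position $(i, i + a)$ for $1 \leqslant i, a \leqslant k$, and zeros elsewhere.
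This makes sense because $n - 2k \geqslant 2k$.
The map $f(y) := X(y) X(y)^{\top}$ sends the $r$-dimensional space of symmetric matrices to itself.
Its coordinates are
\[
  f_{ij} = \sum_{c} y_{i, j + c}\; y_{j, i + c},
\]
where $c$ ranges over the integers for which all indices lie in $\{1, \ldots, k\}$.

Give the variable $y_{ab} = y_{ba}$ the positive weight $k^2 - (a - b)^2$, and fix a monomial order refining these weights.
The term with index $c$ has weight $2k^2 - 2(i - j)^2 - 2c^2$.
So, for any symmetric matrix $B = (b_{ij})$, the leading monomial of $f_{ij} - b_{ij}$ is $y_{ij}^2$.
For $i \leqslant j$, these monomials are pairwise coprime, so the polynomials $f_{ij} - b_{ij}$ form a Gr\"obner basis.
Hence every fiber of $f$ has $2^r$ points counted with multiplicity.
In characteristic zero a general fiber is reduced, so we can fix $B$ such that $f(y) = B$ has exactly $2^r$ solutions.

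The affine subspace $L := \{ M(X(y), B/2) \mid y = y^{\top} \}$ then meets $G$ in exactly $2^r$ points.
Let $H$ be a toric envelope of $G$.
All matrices in $L$ are unipotent, so $H \cap L = G \cap L$ by Lemma~\ref{lem:unipotent}.
By~\ref{f:bezout} with $d = 1$, we get $\deg H \geqslant 2^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For the upper bound, use Lemma~\ref{lem:quadratic} in place of Lemma~\ref{lem:connected} in~\eqref{eq:final}.
The lower bound is trivial for $n < 4$ and is Lemma~\ref{lem:lower} for $n \geqslant 4$.
Finally, $\log J(n) = O(n^2 / \log n)$ by~\cite[Theorem~14.12]{Isaacs}, which does not rely on the classification of finite simple groups.
Therefore
\[
  \left(\tfrac{1}{32} - o(1)\right) n^2 \leqslant \log_2 \delta(n) \leqslant (2 + o(1))\, n^2. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
E.~Amzallag, A.~Minchenko, and G.~Pogudin, \emph{Degree bound for toric envelope of a linear algebraic group}, Math. Comp. \textbf{91} (2022), 1501--1519; arXiv:1809.06489.

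\bibitem{BajpaiDona}
J.~Bajpai and D.~Dona, \emph{A CFSG-free explicit Jordan's theorem over arbitrary fields}, arXiv:2411.11632.

\bibitem{Borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem{BorelSerre}
A.~Borel and J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem{CurtisReiner}
C.~W. Curtis and I.~Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem{Feng}
R.~Feng, \emph{Hrushovski's algorithm for computing the Galois group of a linear differential equation}, Adv. in Appl. Math. \textbf{65} (2015), 1--37.

\bibitem{Heintz}
J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem{HeintzSchnorr}
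J.~Heintz and C.-P.~Schnorr, \emph{Testing polynomials which are easy to compute}, Logic and algorithmic (Zurich, 1980), Monogr. Enseign. Math., vol.~30, 1982, pp.~237--254.

\bibitem{Hrushovski}
E.~Hrushovski, \emph{Computing the Galois group of a linear differential equation}, Banach Center Publ. \textbf{58} (2002), 97--138.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics, vol.~21, Springer, 1975.

\bibitem{Isaacs}
I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{NPSSW}
K.~Nosan, A.~Pouly, S.~Schmitz, M.~Shirmohammadi, and J.~Worrell, \emph{On the computation of the Zariski closure of finitely generated groups of matrices}, Proceedings of ISSAC 2022; corrected version at arXiv:2106.01853.

\bibitem{Singer}
M.~F. Singer, \emph{Moduli of linear differential equations on the Riemann sphere with fixed Galois groups}, Pacific J. Math. \textbf{160} (1993), 343--395.

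\bibitem{Sun}
M.~Sun, \emph{A new bound on Hrushovski's algorithm for computing the Galois group of a linear differential equation}, arXiv:1803.07105.

\bibitem{Wehrfritz}
B.~A.~F. Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
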